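\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: Ratio asymptotics for touching, unbounded and disconnected supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
L\'opez-Garc\'ia and L\'opez Lagomasino found the ratio asymptotics of the multiple orthogonal polynomials of a Nikishin system on bounded stars, assuming that consecutive stars are disjoint and that each generating measure has positive density a.e.\ on its star. We extend their theorem to stars that meet at the origin, are unbounded (except for the first), and are accompanied by mass points. An isolated mass at the origin permutes the limits of the recurrence coefficients. We show that the least period of these limits is $1$, $p$, $p+1$ or $p(p+1)$, and determine when each case occurs. When the supports have finitely many gaps, all limit points are described by a real torus of divisors on a Riemann surface. The results follow from an analogue of Remling's theorem, which requires no hypothesis on the densities.
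\end{abstract}

\section{Introduction and statement of main results}

Nikishin systems \cite{Nik} form one of the few general classes of measures whose multiple orthogonal polynomials have a developed asymptotic theory. On the real line it includes convergence of Hermite-Pad\'e approximants \cite{BusLop} and $n$-th root \cite{GRS}, strong \cite{Apt} and relative \cite{LLrel} asymptotics. Rakhmanov's theorem on ratio asymptotics \cite{Rak} was carried over to these systems in \cite{ALR}, and Denisov's extension to measures with mass points \cite{Den} in \cite{LLline}. In the last two papers the essential support of each generating measure is one bounded interval, and the convex hulls of consecutive supports are disjoint.

Nikishin systems on star-like sets were studied by L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LopMin}. L\'opez-Garc\'ia and L\'opez Lagomasino proved in \cite{LL1} that, for $p$ measures satisfying a Rakhmanov condition, the ratios of consecutive polynomials and the recurrence coefficients have limits with period $p(p+1)$. In \cite{LL2} they computed these limits. There the stars are bounded, have no gaps or exterior mass points, and consecutive stars do not meet. The purpose of this paper is to remove these restrictions.

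The excluded configurations arise naturally. Constant recurrence coefficients lead to stars that all meet at the origin and, except for the first, are unbounded \cite{AKS}. Periodic coefficients lead to stars with gaps and to mass points \cite{DelLop}. Those papers, and the recent work \cite{LouVan}, start from hypotheses on the coefficients. We start from the measures. As far as we know, no theorem of Rakhmanov type was available for Nikishin systems with touching or unbounded supports, or with gaps in the essential supports, either on stars or on the real line.

Fix an integer $p\geq1$. We write $[j:k]$ for the set of integers from $j$ to $k$, $\ind{\cdot}$ for the indicator of a condition, $\C_+$ for the upper half-plane, and $\widehat\mu(z)=\int(z-t)^{-1}d\mu(t)$. For $k\in\mathbb Z$ put
\[
L_k:=(-1)^k[0,\infty),\qquad I_k:=L_k\setminus\{0\},\qquad \Omega_k:=\C\setminus L_{k-1},
\]
so that $\Omega_k\cap\R=I_k$. For $k\in[0:p-1]$, let $\sigma_k$ be a positive measure on the star $\{z:z^{p+1}\in L_k\}$ that is invariant under rotation by $2\pi/(p+1)$. Let $\mu_k$ be its image under $z\mapsto z^{p+1}$. For $k=-1$ and $k=p$ we set $\sigma_k=\mu_k=0$. Define positive measures on $L_k$ by
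\[
\mu_{k,k}:=\mu_k,\qquad d\mu_{k,j}(\tau):=\tau\,\widehat\mu_{k+1,j}(\tau)\,d\mu_k(\tau),\quad k<j\leq p-1.
\]
The following is assumed throughout, for $0\le k\le j\le p-1$.
\begin{itemize}
\item[(N1)] $\supp\mu_0$ is compact, and $\int(1+|\tau|)^{-1}d\mu_{k,j}(\tau)<\infty$.
\item[(N2)] $\supp\mu_k$ has an accumulation point in $I_k$.
\item[(N3)] If $\mu_k(\{0\})>0$, then $0\notin\supp\mu_{k-1}\cup\supp\mu_{k+1}$.
\end{itemize}
The integrability in (N1) is automatic when the $\sigma_k$ are finite, because $0<\tau/(\tau-x)\leq1$ for $\tau\in I_k$ and $x\in L_{k+1}$.

The Nikishin system $(s_0,\ldots,s_{p-1})$ is given by $s_j:=s_{0,j}$, where $s_{k,k}:=\sigma_k$ and $ds_{k,j}:=\widehat s_{k+1,j}\,d\sigma_k$. In every integral with respect to $\sigma_k$, the whole integrand is first averaged over the $p+1$ rotations. This does not change absolutely convergent integrals, and it gives a meaning to all the integrals we need when the stars touch or are unbounded.

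\begin{definition}
$Q_n$ is the monic polynomial of least degree such that
\begin{equation}\label{orth}
\int Q_n(z)\,z^r\,ds_j(z)=0\qquad\text{for }r\geq0,\ j\in[0:p-1],\ rp+j<n.
\end{equation}
Its functions of the second kind are
\[
\Psi_{n,0}:=Q_n,\qquad \Psi_{n,k+1}(z):=\int\frac{\Psi_{n,k}(t)}{z-t}\,d\sigma_k(t),\quad k\in[0:p-1].
\]
\end{definition}

In Section 2 we check that, as in \cite{LopMin}, for all large $n$ we have $\deg Q_n=n$ and
\begin{equation}\label{rec}
z\Psi_{n,k}(z)=\Psi_{n+1,k}(z)+a_n\Psi_{n-p,k}(z),\qquad a_n>0,\quad k\in[0:p],
\end{equation}
and that there are functions $\eta_{n,k}$, each mapping $\C_+$ into the upper or the lower half-plane, with
\[
\frac{\Psi_{n+1,k}(z)}{\Psi_{n,k}(z)}=z\,\eta_{n,k}(z^{p+1}).
\]

Let $E_k$ be the set of accumulation points of $\supp\mu_k$ in $\overline\C$; in particular $E_{-1}=E_p=\emptyset$. Our Rakhmanov condition is the following.
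\begin{itemize}
\item[(R)] For each $k\in[0:p-1]$, the set $E_k$ is a finite union of non-degenerate closed intervals of $L_k\cup\{\infty\}$, and $\mu_k'>0$ a.e.\ on $E_k$.
\end{itemize}
It allows any singular part on $E_k$ and infinitely many mass points outside $E_k$.

Assuming (R), take the sheets $\mathcal R_k=\C\setminus(E_{k-1}\cup E_k)$, $k\in[0:p]$, and glue $\mathcal R_k$ crosswise to $\mathcal R_{k+1}$ along $E_k$. Filling in the punctures gives a compact Riemann surface $\mathcal R$. We write $z^{(k)}$ for the point of $\mathcal R_k$ over $z$, and $v_k(z)=v(z^{(k)})$ for the branches of a function $v$ on $\mathcal R$. The limits of $z^{(k)}$ as $z\to0$ and $z\to\infty$ are denoted by $0^{(k)}$ and $\infty^{(k)}$.

These limits need not be distinct. For $x\in\{0,\infty\}$, the monodromy at $x$ is a product of the transpositions $(k,k+1)$ with $x\in E_k$, each taken once. Its cycles are therefore the \emph{blocks} $[K'+1:K]$, where $K'<K$ are consecutive elements of $\{k\in[-1:p]:x\notin E_k\}$. Thus $x^{(j)}=x^{(k)}$ exactly when $j$ and $k$ lie in the same block. The point $\infty^{(0)}$ is never a branch point.

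A \emph{gap} of $E_k$ is a bounded component of $\R\setminus E_k$. By the Riemann-Hurwitz formula, the genus $g$ of $\mathcal R$ is the total number of gaps. If $g=0$ and $l\in[1:p]$, let $\varphi^{(l)}$ be the conformal map of $\mathcal R$ onto $\overline\C$ that has its pole at $\infty^{(l)}$ and satisfies $\varphi^{(l)}_0(z)=z^{-1}+O(z^{-2})$ at infinity.

For $\rho\in\mathbb Z$, define $l(\rho)\in[1:p]$ and $\kappa=\kappa(\rho)\in[0:p]$ by $l(\rho)\equiv\rho+1 \pmod p$ and $\kappa\equiv\rho+1\pmod{p+1}$. Put
\[
\kappa^*(\rho):=\begin{cases}
\kappa+1&\text{if }\mu_\kappa(\{0\})>0,\\
\kappa-1&\text{if }\mu_{\kappa-1}(\{0\})>0,\\
\kappa&\text{otherwise.}
\end{cases}
\]
By (N3), $\kappa\mapsto\kappa^*$ is a well defined permutation of $[0:p]$.

\begin{theorem}\label{T1}
Assume (R), with each $E_k$ a single interval. Fix $\rho$, and let $l=l(\rho)$ and $\kappa^*=\kappa^*(\rho)$. As $n\to\infty$ with $n\equiv\rho\pmod{p(p+1)}$,
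\[
a_n\longrightarrow a^{(\rho)}=-\frac1{\varphi^{(l)}(0^{(\kappa^*)})}>0,
\]
and for each $k\in[0:p]$,
\[
\frac{\Psi_{n+1,k}(z)}{\Psi_{n,k}(z)}\longrightarrow\frac z{1+a^{(\rho)}\varphi_k^{(l)}(z^{p+1})}
\]
uniformly on compact subsets of $\C\setminus(\supp\sigma_{k-1}\cup\supp\sigma_k\cup\{0\})$. If $k=0$ and $\rho\not\equiv p\pmod{p+1}$, this holds in $\C\setminus\supp\sigma_0$.
\end{theorem}

Suppose that $\supp\mu_k=E_k$ is bounded and $E_k\cap E_{k+1}=\emptyset$ for all $k$. Then $0^{(\kappa^*)}=0^{(\kappa)}$, and we recover Theorem 1.3 and parts 1) and 4) of Theorem 1.4 in \cite{LL2}, where our $\varphi^{(l)}$ is written $\omega_l^{-1}\varphi^{(l)}$. In general $\kappa^*$ cannot be replaced by $\kappa$. Adding an isolated mass at the origin to $\sigma_k$ interchanges the distinct numbers $a^{(\rho)}$ and $a^{(\rho-p)}$ whenever $\kappa(\rho)=k$. No other mass point affects the limits.

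\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T1}, the least period of $(a^{(\rho)})_{\rho\in\mathbb Z}$ is $p_0p_\infty$, where
\[
p_0=\begin{cases}1&\text{if }0\in E_k\text{ for all }k\in[0:p-1],\\ p+1&\text{otherwise,}\end{cases}
\qquad
p_\infty=\begin{cases}1&\text{if }\infty\in E_k\text{ for all }k\in[1:p-1],\\ p&\text{otherwise.}\end{cases}
\]
In particular, $(a_n)$ converges if and only if $E_0=[0,b]$ for some $b$ and $E_k=L_k\cup\{\infty\}$ for $k\in[1:p-1]$. In that case $a_n\to b\,p^p/(p+1)^{p+1}$.
\end{corollary}

We turn to supports with gaps. The two copies of the closure of a gap of $E_k$ on the sheets $k$ and $k+1$ form a closed curve on $\mathcal R$, which we call an \emph{oval}. The $g$ ovals are disjoint. Let $\mathcal T$ be the $g$-dimensional real torus of divisors consisting of one point on each oval.

\begin{theorem}\label{T2}
Assume (R).
\begin{itemize}
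\item[1)] Every increasing sequence of multiples of $p(p+1)$ has a subsequence along which, for all $\rho\in\mathbb Z$ and $k\in[0:p]$,
\[
a_{n+\rho}\to a^{(\rho)}>0,\qquad \eta_{n+\rho,k}\to\eta^{(\rho)}_k\quad\text{locally uniformly in }\C\setminus\R.
\]
Here $\eta^{(\rho)}$ is meromorphic on $\mathcal R$, $\eta^{(\rho)}_0(z)=1-a^{(\rho)}z^{-1}+O(z^{-2})$ at infinity, and there are $D_\rho\in\mathcal T$ such that
\begin{equation}\label{div}
\operatorname{div}\eta^{(\rho)}=D_{\rho+1}-D_\rho+\infty^{(l(\rho))}-0^{(\kappa^*(\rho))}.
\end{equation}
\item[2)] These conditions determine all the $D_\rho$, $\eta^{(\rho)}$ and $a^{(\rho)}$ from $D_0$.
\item[3)] Let $M\geq1$ be an integer. Then $a_{n+Mp(p+1)}-a_n\to0$ as $n\to\infty$ if and only if the divisor $M\sum_{l=1}^p(\infty^{(l)}-\infty^{(0)})$ is principal.
\end{itemize}
\end{theorem}

The divisor $D_0$ may depend on the subsequence. For Jacobi matrices, the corresponding approach to an isospectral torus is due to Damanik, Killip and Simon \cite{DKS} in the periodic case and to Remling \cite{Rem} in general. The description of difference operators by divisors is classical \cite{vMM}.

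Both theorems rest on the boundary relation below, for which (R) is not needed. It is the analogue of Remling's theorem \cite{Rem} that the right limits of a Jacobi matrix are reflectionless on the essential support of its absolutely continuous spectrum. Put $A_k:=\{x\in I_k:0<\mu_k'(x)<\infty\}$.

\begin{theorem}\label{T3}
Let $k\in[0:p-1]$. Suppose that $\eta_{n,k}\to\eta_k$ and $\eta_{n,k+1}\to\eta_{k+1}$ in $\C_+$ along some sequence $n\to\infty$, constant limits in $\R\cup\{\infty\}$ being allowed. Then
\[
\eta_k(x+\ii0)=\overline{\eta_{k+1}(x+\ii0)}\qquad\text{for a.e. }x\in A_k.
\]
\end{theorem}

The proofs in \cite{ALR,LLline,LL1,LL2} depend on ratio and relative asymptotics for varying measures, applied to weights that are controlled uniformly on each interval. That control is lost when the intervals touch or are unbounded, and we do not use those results. We prove a convergence theorem of Markov type at each level of the system and then argue locally, through the value distribution of Herglotz functions. The latter idea is due to Breimesser and Pearson \cite{BP} and underlies \cite{Rem}. Here positive quadrature weights take the place of the transfer matrices used in those works.

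Section 2 contains the algebraic facts. Theorem \ref{T3} is proved in Section 3, and the other results in Section 4. An elementary lemma on convergence across the real axis, used in both sections, is in the Appendix.

\section{Auxiliary results}

The reduction and the counting of zeros follow the pattern of \cite{GRS,ALR,LopMin}; see \cite{FidLop} for normality with touching and unbounded supports on the real line. We give proofs because our hypotheses are weaker than those of \cite{LopMin}.

\subsection{Reduction to the real line}

Averaging over the rotations gives, for $r\in[0:p]$,
\begin{equation}\label{avg}
\int\frac{t^rf(t^{p+1})}{z-t}\,d\sigma_k(t)=
\begin{cases}
\displaystyle z^p\int\frac{f(\tau)\,d\mu_k(\tau)}{z^{p+1}-\tau},&r=0,\\[1em]
\displaystyle z^{r-1}\int\frac{\tau f(\tau)\,d\mu_k(\tau)}{z^{p+1}-\tau},&r\geq1.
\end{cases}
\end{equation}
Hence $\widehat s_{k,j}(z)=z^{p+k-j}\widehat\mu_{k,j}(z^{p+1})$. For $r\geq0$, the moment $\int z^rds_j$ equals $\int\tau^{(r-j)/(p+1)}d\mu_{0,j}$ if $r\equiv j\pmod{p+1}$, and it vanishes otherwise. Give condition \eqref{orth} the label $rp+j$. It then involves only the monomials of $Q_n$ whose exponent is congruent to the label modulo $p+1$.

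Write $n=d(p+1)+\ell$ with $\ell\in[0:p]$. From now on $d\geq p$. Put
\[
m_j:=\#\{i\in[\ell:\ell+d-1]:i\equiv j \!\!\pmod p\},\qquad Z(n,k):=\sum_{j=k}^{p-1}m_j .
\]
For a polynomial $z^\ell f(z^{p+1})$, the non-trivial conditions in \eqref{orth} have labels $\ell+i(p+1)$, $0\le i<d$. They read
\begin{equation}\label{red}
\int f(\tau)\,\tau^{s+\ind{j<\ell}}\,d\mu_{0,j}(\tau)=0,\qquad 0\leq s<m_j,\quad j\in[0:p-1].
\end{equation}
The $m_j$ are positive, have sum $d$, and differ from each other by at most one. Since the residues are counted cyclically starting from $\ell$,
\begin{equation}\label{mj}
m_j\leq m_k\qquad\text{if }k<j\text{ and }\ell\notin[k+1:j].
\end{equation}
Passing from $n$ to $n+1$ adds the residue $l(n)-1$ to the count and, if $\ell<p$, removes the residue $\ell=\kappa(n)-1$. Therefore
\begin{equation}\label{dZ}
Z(n+1,k)-Z(n,k)=\ind{\kappa(n)\leq k}-\ind{l(n)\leq k},\qquad k\in[0:p].
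\end{equation}

\subsection{Functions of the second kind and their zeros}

Let $d\nu_k:=d\mu_k$ if $k=\ell$, and $d\nu_k:=|\tau|\,d\mu_k$ otherwise. These measures depend on $n$ only through $\ell$.

\begin{definition}
A \emph{chain of index $n$} is a system $(f_0,\ldots,f_p)$ in which $f_0\not\equiv0$ is a real polynomial of degree at most $d+1$ satisfying \eqref{red}, and
\[
f_{k+1}(z)=\int\frac{f_k(\tau)}{z-\tau}\,d\nu_k(\tau),\qquad k\in[0:p-1].
\]
\end{definition}

\begin{lemma}
These integrals exist for $z\notin\supp\nu_k$, and, with absolute convergence,
\begin{equation}\label{ok}
\int f_k(\tau)\,\tau^s\,d\nu_k(\tau)=0,\qquad 0\leq s<m_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $e_{k,j}=\ind{\ell\notin[k:j]}$. We show by induction on $k$ that, with absolute convergence,
\begin{equation}\label{okj}
\int f_k(\tau)\,\tau^{s+e_{k,j}}\,d\mu_{k,j}(\tau)=0,\qquad 0\le s<m_j,\quad j\in[k:p-1].
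\end{equation}
For $k=0$ this is \eqref{red}. Assume it for $k$. The case $j=k$ is \eqref{ok}, so $f_{k+1}$ exists and
\[
x^rf_{k+1}(x)=\int\frac{\tau^rf_k(\tau)}{x-\tau}\,d\nu_k(\tau),\qquad 0\leq r\leq m_k.
\]
For $j>k$ and $s<m_j$, take $r=s+e_{k+1,j}$, which is at most $m_k$ by \eqref{mj}. By (N3) the identity holds $\mu_{k+1,j}$-almost everywhere. Integrating it and using $e_{k,k}+e_{k+1,j}-1=e_{k,j}$, we get
\[
\int x^rf_{k+1}(x)\,d\mu_{k+1,j}(x)=\pm\int f_k(\tau)\,\tau^{s+e_{k,j}}\,d\mu_{k,j}(\tau)=0 .
\]
Since $x-\tau$ has constant sign, the absolute convergence in \eqref{okj} gives that of the double integral.
\end{proof}

The function $f_k$ is holomorphic in $\Omega_k$. Let $N_k$ be the number of its zeros there, counted with multiplicity, and put $M_k:=N_{k+1}+m_k$ for $k<p$.

\begin{lemma}\label{zeros}
For every chain and $k\in[0:p]$, the zeros of $f_k$ in $\Omega_k$ are simple and lie in $I_k$, and
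\[
Z(n,k)\leq N_k\leq Z(n,k)+1,\qquad M_k\leq N_k\leq M_k+1\quad(k<p).
\]
If $\deg f_0\leq d$, then $\deg f_0=d$ and $N_k=Z(n,k)$ for all $k$; hence $N_k=M_k$ for $k<p$.
\end{lemma}

\begin{proof}
By (N2) and Stieltjes inversion, no $f_k$ vanishes identically. Let $T$ be a real polynomial whose zeros are zeros of $f_{k+1}$ in $\Omega_{k+1}$, with at most the same multiplicities. Partial fractions and \eqref{ok} give
\begin{equation}\label{vary}
\int\frac{f_k\,q}{T}\,d\nu_k=0\qquad\text{for all polynomials $q$ with }\deg q<\deg T+m_k.
\end{equation}
The polynomial $T$ has constant sign on $L_k$. If $\nu_k$ has an atom at $0$, then $f_k$ is continuous there by (N3). It follows that the number $V_k$ of sign changes of $f_k$ on $I_k$ is at least $\deg T+m_k$. Since $N_0\leq d+1$, all the $N_k$ are finite and
\[
N_k\geq V_k\geq N_{k+1}+m_k,\qquad k<p.
\]
Summing these inequalities in both directions gives $Z(n,k)\leq V_k\leq N_k\leq Z(n,k)+1$. The last bound improves to $Z(n,k)$ if $\deg f_0\le d$. As $N_k-V_k$ is even, it is zero. Finally, $N_k\leq Z(n,k+1)+m_k+1\leq M_k+1$.
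\end{proof}

Thus \eqref{red} has a unique monic solution $f_{n,0}$ of degree $d$ and no non-zero solution of lower degree. We call its chain $(f_{n,k})_{k=0}^p$ the \emph{principal chain}. Objects attached to it carry the additional subscript $n$.

\subsection{The polynomials $P_k$ and the functions $G_k$}

Consider any chain. Let $P_k$ be the monic polynomial whose zeros are those of $f_k$ in $I_k$, and let $P_{-1}=1$. For $k\in[0:p-1]$ define
\begin{equation}\label{wG}
w_k:=\pm\frac{f_k}{P_kP_{k+1}},\qquad G_k:=\pm\frac{P_kf_{k+1}}{P_{k+1}},\qquad F_k:=\frac{f_{k+1}}{f_k}.
\end{equation}
The sign is the same in the first two formulas and is chosen so that $w_k>0$ on $I_k$. Put also $G_{-1}:=f_0/P_0$, a real polynomial of degree at most one. Then $w_k$ and $G_{k-1}$ are holomorphic and zero-free in $\Omega_k$, and
\begin{equation}\label{ids}
w_k=\pm\frac{G_{k-1}}{P_{k-1}P_{k+1}},\qquad F_k=\frac{G_k}{P_k^2w_k},\qquad f_kf_{k+1}=W_kG_k .
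\end{equation}
Here $W_k:=P_{k+1}^2w_k$ is holomorphic and zero-free in $\Omega_k$, and positive on $I_k$.

Let $d\beta_k:=w_k\,d\nu_k$. By \eqref{vary}, $P_k$ is orthogonal with respect to $\beta_k$ to all polynomials of degree less than $M_k$. Consequently
\begin{equation}\label{qG}
\frac{q(z)G_k(z)}{P_k(z)}=\int\frac{q(\tau)P_k(\tau)}{z-\tau}\,d\beta_k(\tau),\qquad\deg q\leq M_k.
\end{equation}
Indeed, the right side divided by $q(z)$ does not depend on $q$, and the case $q=P_{k+1}$ is the definition of $f_{k+1}$. Take $q=P_k/(\tau-x)$, where $x$ is a zero of $P_k$, and multiply by $z-x$. The imaginary part of the result is
\begin{equation}\label{imG}
\im G_k(z)=-\im z\int\frac{P_k^2(\tau)}{|z-\tau|^2}\,d\beta_k(\tau).
\end{equation}
The Cauchy-Schwarz inequality in \eqref{qG}, together with \eqref{imG} and \eqref{ids}, now gives
\begin{equation}\label{CS}
|F_k(z)|\leq\frac1{|\im z|}\int\left|\frac{q^2(\tau)w_k(\tau)}{q^2(z)w_k(z)}\right|d\nu_k(\tau)
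\end{equation}
for $z\notin\R$ and every complex polynomial $q$ with $\deg q\leq M_k$ and $q(z)\neq0$.

For the principal chain, $P_{n,k}$ is orthogonal to all polynomials of lower degree. By the usual argument, its zeros lie in the convex hull of $\supp\nu_k$, with at most one in each component of $\R\setminus\supp\nu_k$. We may also take $q=P_{n,k}$ in \eqref{qG}, so that
\begin{equation}\label{Gn}
G_{n,k}(z)=P_{n,k}(z)\int\frac{P_{n,k}(\tau)}{z-\tau}\,d\beta_{n,k}(\tau)=\int\frac{P_{n,k}^2(\tau)}{z-\tau}\,d\beta_{n,k}(\tau).
\end{equation}

\begin{lemma}\label{quad}
For every chain and $k\in[0:p-1]$ there is a positive measure $\lambda_k$, supported on the zeros of $P_k$, with the following property. If $\chi\ge0$ is continuous, has compact support in $I_k$, and equals $1$ on an open interval $J$, then $F_k-\widehat{\chi\nu_k}+\widehat{\chi\lambda_k}$ continues holomorphically across $J$.
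\end{lemma}

\begin{proof}
The function
\[
f_k(z)\bigl(\widehat{\chi\nu_k}(z)-F_k(z)\bigr)=\int\frac{\chi(\tau)f_k(z)-f_k(\tau)}{z-\tau}\,d\nu_k(\tau)
\]
is holomorphic across $J$. So the only singularities of $\widehat{\chi\nu_k}-F_k$ on $J$ are simple poles at the zeros $x$ of $P_k$. With $q_x(\tau)=P_k(\tau)/(P_k'(x)(\tau-x))$, the residue is
\[
\lambda_k(\{x\}):=\frac1{f_k'(x)}\int\frac{f_k(\tau)}{\tau-x}\,d\nu_k(\tau)=\frac1{w_k(x)}\int q_x\frac{P_{k+1}}{P_{k+1}(x)}\,d\beta_k=\frac1{w_k(x)}\int q_x^2\,d\beta_k>0.
\]
The last equality follows from orthogonality, because $P_{k+1}/P_{k+1}(x)-q_x$ has degree at most $M_k$ and vanishes at $x$.
\end{proof}

\subsection{The recurrence relation}

Let $Q$ be a polynomial of degree at most $n$ that satisfies \eqref{orth}, and let $n'\in[n+1:n+p]$. The part of $Q$ with exponents congruent to $n'$ modulo $p+1$ satisfies all the conditions of index $n'$ and has degree less than $n'$. By Lemma \ref{zeros} it vanishes. Hence $Q_n(z)=z^\ell f_{n,0}(z^{p+1})$.

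By \eqref{avg}, $\Psi_{n,k}(z)=\pm z^rf_{n,k}(z^{p+1})$, where $r\in[0:p]$, $r\equiv n-k\pmod{p+1}$, and the sign depends only on $k$ and $\ell$. Therefore
\begin{equation}\label{etaf}
\eta_{n,k}(z)=\pm z^{-\ind{k=\kappa(n)}}\,\frac{f_{n+1,k}(z)}{f_{n,k}(z)}.
\end{equation}
For large $n$, put
\[
u_{n,k}:=f_{n-p,k}/f_{n+1,k},\qquad k\in[0:p].
\]
For every real $c$, the functions $f_{n-p,k}-cf_{n+1,k}$ form a chain of index $n-p$. By Lemma \ref{zeros}, $u_{n,k}$ takes no real value in $\C_+$, so it maps $\C_+$ into the upper or the lower half-plane. In particular, the rational function $u_{n,0}=z^{-1}+O(z^{-2})$ is the Cauchy transform of a probability measure on $[0,b_*]$, where $b_*=\max\supp\mu_0$.

\begin{proposition}\label{recprop}
For all large $n$, relation \eqref{rec} holds with $0<a_n\leq b_*$, and
\begin{equation}\label{etau}
\eta_{n,k}=\frac1{1+a_nu_{n,k}},\qquad z\,(1-\eta_{n,k})\prod_{j=1}^p\eta_{n-j,k}=a_n .
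\end{equation}
\end{proposition}

\begin{proof}
The polynomial $zQ_n$ satisfies the condition with label $i$ exactly when $Q_n$ satisfies the one with label $i+p$. So $zQ_n-Q_{n+1}$, which has degree at most $n-p$, satisfies the conditions of index $n-p$ and equals $a_nQ_{n-p}$ for some real $a_n$. By symmetry and \eqref{ok}, $\int\Psi_{n,k}\,d\sigma_k=0$. The recurrence therefore passes from $k$ to $k+1$, and \eqref{etau} follows.

If $a_n=0$, then $Q_n$ also satisfies the condition with label $n$. It then satisfies all the conditions of index $n+p+1$, which is impossible.

For the sign we use \cite[Theorem 3.5]{LopMin}: the coefficients are positive if the $\mu_k$ are finite, their supports are compact and infinite, and the convex hulls of consecutive supports are disjoint. For small $\varepsilon>0$, this applies to the restrictions of the $\mu_k$ to $\{0\}\cup\{\varepsilon\leq|\tau|\leq1/\varepsilon\}$. As $\varepsilon\to0$, the moments of the corresponding measures $\mu_{0,j}$ converge to the original ones by monotone convergence. The linear system for $f_{n,0}$ is non-singular, so the polynomials and the coefficients converge too. Hence $a_n\geq0$.

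Finally, $zu_{n,0}=\prod_{j=0}^p\eta_{n-j,0}^{-1}=\prod_{j=0}^p(1+a_{n-j}u_{n-j,0})$. Comparing the coefficients of $z^{-1}$ shows that $a_{n-p}+\cdots+a_n$ is the first moment of a probability measure on $[0,b_*]$.
\end{proof}

\section{The boundary value relation}

\subsection{Some terminology}

Let $\mathcal P$ be the class of functions $v$ that are holomorphic and zero-free in $\C\setminus\R$, satisfy $v(\bar z)=\overline{v(z)}$, and whose imaginary part does not change sign in $\C_+$. It is closed under $v\mapsto1/v$, is a normal family in the spherical metric, and contains $G_k$, $u_{n,k}$ and $\eta_{n,k}$.

A sequence $(v_n)$ of functions holomorphic in $\C\setminus\R$ is called \emph{tame} if there is an integer $r\ge1$ such that $|\im z|^r|v_n(z)|$ is bounded, uniformly in $n$, on each bounded subset of $\C\setminus\R$. We always allow finitely many terms to be discarded. Sums and products of tame sequences are tame. Their other properties are in Lemma \ref{app}.

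We also use two standard facts. If uniformly bounded harmonic functions converge pointwise in $\C_+$, their boundary values converge weak$^*$ in $L^\infty(\R)$ to those of the limit. A non-constant function in $\mathcal P$ has finite boundary values a.e., and takes any given boundary value only on a null set.

In Lemmas \ref{markov} and \ref{equi} we consider an arbitrary sequence of chains whose indices tend to infinity in one residue class modulo $p+1$. The measures $\nu_k$ are then fixed. Limits are taken along this sequence, whose index is suppressed.

\subsection{A theorem of Markov type}

The choice of a test polynomial in \eqref{CS} is in the spirit of Markov's theorem for multipoint Pad\'e approximants \cite{GonLop}.

\begin{lemma}\label{markov}
For each $k\in[0:p-1]$:
\begin{itemize}
\item[1)] the functions $F_k$ form a tame sequence and tend to $0$ at each point of $\C\setminus\R$;
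\item[2)] $\lambda_k\to\nu_k$ vaguely on $I_k$. In particular, each point of $I_k\cap\supp\mu_k$ is a limit of zeros of $P_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that 1) implies 2). Let $C$ be a circle with diameter $[\alpha,\alpha']\subset I_k$. Put $v(z)=((z-\alpha)(\alpha'-z))^r$, with $r$ as in the definition of tameness. On $C$ we have $|v(z)|=(\alpha'-\alpha)^r|\im z|^r$. By Lemma \ref{quad} and Fubini's theorem, for every polynomial $q$,
\[
\int_{[\alpha,\alpha']}qv\,d(\nu_k-\lambda_k)=\frac1{2\pi\ii}\oint_Cq(z)v(z)F_k(z)\,dz .
\]
The right side tends to zero by dominated convergence. Since the measures are positive, Weierstrass' theorem gives 2).

We now prove 1), assuming 2) for $k-1$ when $k\geq1$. Let $t_1\leq t_2\leq\cdots$ be the zeros of $P_{k-1}P_{k+1}$, which all lie in $I_{k-1}$, and put $q_0(z)=\prod_j(z-t_{2j})$. The zeros and poles of
\[
\frac{q_0^2(z)}{P_{k-1}(z)P_{k+1}(z)}=\frac{\prod_j(z-t_{2j})}{\prod_j(z-t_{2j-1})}
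\]
interlace, so this function belongs to $\mathcal P$. By \eqref{ids}, $q_0^2w_k$ is a product of two functions of $\mathcal P$ that are holomorphic and zero-free in $\Omega_k$.

Suppose that $R$ is rational, $R(0)=0$, and $q=q_0R$ is a polynomial of degree at most $M_k$. Then \eqref{CS} and Lemma \ref{app}.2 give, for non-real $z$ in a bounded set,
\begin{equation}\label{FR}
|F_k(z)|\leq\frac{c}{|\im z|^3|R(z)|^2}\int_{I_k}|R(\tau)|^2\bigl(|\tau|+|\tau|^{-1}\bigr)^2d\nu_k(\tau),
\end{equation}
where $c$ depends only on that set. An atom at the origin contributes nothing, since $q(0)=0$.

Let $k=0$. Then $\deg q_0\leq N_1$ and $m_0\to\infty$, so $R=\tau^2B(\tau)$ is eventually admissible for any fixed polynomial $B$. The choice $B=1$ proves tameness. Given $z\notin\R$ and $\varepsilon>0$, Runge's theorem provides $B$ with $B(z)=1$ and $|B|\leq\varepsilon$ on $[0,b_*]$. Hence $F_0(z)\to0$.

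Let $k\geq1$. By Lemma \ref{zeros},
\[
N_{k-1}+N_{k+1}\leq 2N_{k+1}+m_k+m_{k-1}+1\leq2M_k+2,
\]
so $\deg q_0\leq M_k+1$. Let $y\in I_{k-1}$ be an accumulation point of $\supp\mu_{k-1}$. By 2) for $k-1$, the number of zeros of $q_0$ in any neighborhood of $y$ tends to infinity. Given a polynomial $B$ of degree $s$, we can thus choose zeros $y_1,\ldots,y_{s+4}$ of $q_0$ that tend to $y$, and put
\[
R(\tau)=\frac{\tau^2}{(\tau-y)^4}\,B\Bigl(\frac1{\tau-y}\Bigr)\prod_{j=1}^{s+4}\frac{\tau-y}{\tau-y_j}.
\]
Then $q_0R$ is a polynomial of degree at most $\deg q_0-2$. The last product tends to $1$ uniformly on $L_k$ and at each non-real point. By (N1),
\[
\int_{I_k}\frac{\tau^4}{(\tau-y)^8}\bigl(|\tau|+|\tau|^{-1}\bigr)^2d\nu_k(\tau)<\infty .
\]
For $B=1$ we have $1/|R(z)|\le\prod_j|z-y_j|/|\im z|^2$, so \eqref{FR} proves tameness. The map $\tau\mapsto1/(\tau-y)$ sends $L_k$ into a bounded real interval and sends $z\notin\R$ to a non-real point. Choose $B$ equal to $1$ at that point, with $|B|\leq\varepsilon$ on that interval. Then \eqref{FR} gives $\limsup|F_k(z)|\leq c(z)\varepsilon^2$, where $c(z)$ does not depend on $\varepsilon$.
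\end{proof}

\begin{corollary}\label{attract}
For principal chains with $n\to\infty$ in a fixed class modulo $p+1$, every isolated point of $\supp\nu_k$ is a limit of zeros of $P_{n,k}$.
\end{corollary}

\begin{proof}
Only the point $0$ needs attention. By (N3), a small disc $U$ about $0$ misses both the convex hull of $\supp\mu_{k-1}$ and the rest of $\supp\nu_k$. Suppose that $P_{n,k}$ has no zero in $U$ for infinitely many $n$. For these $n$, the function $f_{n,k}=\pm G_{n,k-1}P_{n,k}/P_{n,k-1}$ is holomorphic and zero-free in $U$, by \eqref{Gn} (for $k=0$, note that $G_{n,-1}=1$). So $zF_{n,k}$ is holomorphic in $U$ and takes the value $\nu_k(\{0\})>0$ at $0$. This contradicts Lemmas \ref{markov}.1 and \ref{app}.3.
\end{proof}

\subsection{The argument of $G_k$}

By \eqref{imG} we may define $\theta_k(x):=\arg G_k(x+\ii0)\in[-\pi,0]$ for a.e.\ $x$. For a.e.\ $x\in A_k$ we have $\im F_k(x+\ii0)=-\pi\nu_k'(x)<0$. By \eqref{ids},
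\begin{equation}\label{theta}
\theta_k(x)=\arg F_k(x+\ii0)\in(-\pi,0)\qquad\text{a.e. on }A_k.
\end{equation}

\begin{lemma}\label{equi}
$\theta_k\to-\pi/2$ weak$^*$ in $L^\infty(A_k)$.
\end{lemma}

\begin{proof}
It suffices to show that $\int_A(\theta_k+\pi/2)\,dx\to0$ for each measurable $A\subset A_k$ with compact closure in $I_k$. Take $\chi$ and $J\supset\overline A$ as in Lemma \ref{quad}, and write
\[
F_k=\widehat{\chi\nu_k}-\widehat{\chi\lambda_k}+H .
\]
By Lemma \ref{markov}, the measures $\chi\lambda_k$ have bounded masses and $\widehat{\chi\lambda_k}\to\widehat{\chi\nu_k}$ off $\R$. The functions $H$ therefore form a tame sequence that tends to zero off $\R$. By Lemmas \ref{quad} and \ref{app}.3, $H\to0$ uniformly on $A$.

Put $Y(x)=\widehat{\chi\nu_k}(x+\ii0)$, and fix $\varepsilon\in(0,1/2)$. Up to a null set, $A$ is a countable disjoint union of sets $A'$ on each of which
\[
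|Y(x)-\zeta|<\varepsilon|\im\zeta|
\]
for some constant $\zeta$ with $\im\zeta<0$. Fix one such set. The function $\widehat{\chi\lambda_k}$ is real on $\R$ except at finitely many poles. So eventually, a.e.\ on $A'$,
\[
\bigl|F_k(x+\ii0)-(\zeta-\widehat{\chi\lambda_k}(x))\bigr|\le2\varepsilon\,\bigl|\zeta-\widehat{\chi\lambda_k}(x)\bigr|,
\]
and hence
\[
\bigl|\theta_k(x)+\arg(\bar\zeta-\widehat{\chi\lambda_k}(x))\bigr|\leq\arcsin2\varepsilon .
\]
The functions $\arg(\bar\zeta-\widehat{\chi\lambda_k}(z))$ are harmonic in $\C_+$, take values in $(0,\pi)$, and converge to $\arg(\bar\zeta-\widehat{\chi\nu_k}(z))$. Their boundary values thus converge weak$^*$ to $\arg(\bar\zeta-Y(x))$. On $A'$ this differs from $\arg(\bar\zeta-\zeta)=\pi/2$ by at most $\arcsin\varepsilon$. We obtain
\[
\limsup\Bigl|\int_{A'}(\theta_k+\pi/2)\,dx\Bigr|\leq2|A'|\arcsin2\varepsilon .
\]
The integrands are uniformly bounded, so we may sum over the sets $A'$. Now let $\varepsilon\to0$.
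\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The theorem is empty if $|A_k|=0$. Otherwise, by \eqref{etau}, it is the case $t_n=a_n$ of the next proposition. The case $t_n=1$ will be used in Section 4.

\begin{proposition}\label{refl}
Suppose that $|A_k|>0$.
\begin{itemize}
\item[1)] The imaginary parts of $u_{n,k}$ and $u_{n,k+1}$ have opposite signs in $\C_+$.
\item[2)] Let $t_n>0$. If $t_nu_{n,k}\to v$ and $t_nu_{n,k+1}\to\widetilde v$ in $\C_+$ along a sequence $n\to\infty$, constant limits in $\R\cup\{\infty\}$ being allowed, then $v(x+\ii0)=\overline{\widetilde v(x+\ii0)}$ a.e.\ on $A_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $v_n=t_nu_{n,k}$ and $\widetilde v_n=t_nu_{n,k+1}$. For $c\in\R$, let a superscript $c$ refer to the chain of index $n-p$ generated by $t_nf_{n-p,0}-cf_{n+1,0}$. By \eqref{ids},
\[
(v_n-c)(\widetilde v_n-c)=\frac{W_k^c}{W_{n+1,k}}\cdot\frac{G_k^c}{G_{n+1,k}} .
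\]
The first factor on the right is holomorphic and zero-free in $\Omega_k$, and positive on $I_k$. Take principal arguments of the other four functions in $\C_+$ and pass to the boundary. We find an integer $j=j(n,c)$ such that
\begin{equation}\label{args}
\arg(v_n-c)+\arg(\widetilde v_n-c)=\theta_k^c-\theta_{n+1,k}+2\pi j\qquad\text{a.e. on }I_k .
\end{equation}
By \eqref{theta}, $|\theta_k^c-\theta_{n+1,k}|<\pi$ a.e.\ on $A_k$.

Suppose that both imaginary parts are positive. The function $v_n$ is real, meromorphic and non-constant on $I_k$. We can therefore choose $c$ so that each of the inequalities $v_n>c$ and $v_n<c$ holds on a subset of $A_k$ of positive measure. On the first subset the left side of \eqref{args} lies in $[0,\pi]$, which forces $j=0$. On the second it lies in $[\pi,2\pi]$, which forces $j=1$. This is a contradiction, and two negative signs are excluded in the same way. This proves 1). The left side of \eqref{args} now lies in $[-\pi,\pi]$, so $j=0$ for every $c$.

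For 2), pass to a subsequence on which the class of $n$ modulo $p+1$ and the sign of $\im v_n$ are fixed. Say $\im v_n>0$ in $\C_+$; the other case is symmetric. For $c<c'$, let
\[
\omega(\zeta)=\arg(\zeta-c')-\arg(\zeta-c)
\]
be the angle under which $[c,c']$ is seen from $\zeta$. It is bounded and continuous on the closure of $\C_+$ in $\overline\C$, except at $c$ and $c'$. By \eqref{args} and Lemma \ref{equi}, the boundary values of the harmonic functions $\omega(v_n)-\omega(\overline{\widetilde v_n})$ tend to zero weak$^*$ on $A_k$.

Let $c,c'$ range over a countable dense subset of $\R$ that omits the values of $v$ and $\widetilde v$ if these are constant. The two standard facts of Section 3.1 give
\[
\omega\bigl(v(x+\ii0)\bigr)=\omega\bigl(\overline{\widetilde v(x+\ii0)}\bigr)
\]
for a.e.\ $x\in A_k$ and all such $c,c'$. These angles determine a point of the closed half-plane, and 2) follows.
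\end{proof}

\section{Formulae for $\eta^{(\rho)}$ and $a^{(\rho)}$}

From now on we assume (R).

\subsection{Passage to the limit}

Put $h_{n,k}:=G_{n,k}/|G_{n,k}(\ii)|$. By Proposition \ref{recprop}, normality and a diagonal argument, any increasing sequence of multiples of $p(p+1)$ has a subsequence $\Lambda$ with the following property. For each $\rho\in\mathbb Z$, as $n\to\infty$ in $\Lambda+\rho$,
\[
a_n\to a^{(\rho)}\geq0,\qquad u_{n,k}\to u_k^{(\rho)},\qquad h_{n,k}\to h_k^{(\rho)},
\]
the functions converging locally uniformly off $\R$ in the spherical metric. In what follows $n$ runs through $\Lambda+\rho$.

The function $u_0^{(\rho)}$ is the Cauchy transform of a probability measure on $[0,b_*]$, so it is not constant. If $u_k^{(\rho)}$ is not constant, neither are its boundary values on $E_k$. Proposition \ref{refl} then shows that $u_{k+1}^{(\rho)}$ is not constant. Thus every $u_k^{(\rho)}$ maps $\C_+$ into the open upper or lower half-plane, and
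\begin{equation}\label{etalim}
\eta_{n,k}\to\eta_k^{(\rho)}:=\frac1{1+a^{(\rho)}u_k^{(\rho)}} .
\end{equation}
The limit is finite and zero-free off $\R$, and $\eta_0^{(\rho)}=1-a^{(\rho)}z^{-1}+O(z^{-2})$. By Lemma \ref{app}.1, the sequences $\eta_{n,k}^{\pm1}$ and $h_{n,k}^{\pm1}$ are tame.

The next formula has the form familiar for reflectionless Green functions \cite{Craig}.

\begin{lemma}\label{green}
For $k\in[0:p-1]$, the function $h_k^{(\rho)}$ is holomorphic in $\C\setminus E_k$. There is a point $\gamma_J^{(\rho)}$ in the closure of each gap $J$ of $E_k$ such that
\[
h_k^{(\rho)}(z)=\mathrm{const}\cdot\frac{\prod_J(z-\gamma_J^{(\rho)})}{\prod_\xi\sqrt{z-\xi}},\qquad z\in\C_+,
\]
where $\xi$ runs through the finite endpoints of $E_k$.
\end{lemma}

\begin{proof}
Write $h=h_k^{(\rho)}$. For $x\in\R\setminus E_k$, put $\delta=\ind{\nu_k(\{x\})>0}$. By \eqref{Gn}, the functions $(z-x)^\delta h_{n,k}$ are holomorphic in a fixed disc about $x$. By Lemma \ref{app}.3,
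\begin{equation}\label{hconv}
(z-x)^\delta h_{n,k}(z)\to(z-x)^\delta h(z)\qquad\text{uniformly near }x .
\end{equation}
Let $\delta=1$. The first equality in \eqref{Gn} shows that the left side vanishes at the zeros of $P_{n,k}$ in the disc. By Corollary \ref{attract}, the limit vanishes at $x$. So $h$ is holomorphic at $x$ in both cases.

By Lemma \ref{equi}, $\arg h(x+\ii0)=-\pi/2$ a.e.\ on $E_k$. In particular $\im h<0$ in $\C_+$, so $h$ is real and strictly decreasing on each component of $\R\setminus E_k$. In the closure of a gap $J$ there is therefore a unique point $\gamma_J^{(\rho)}$ such that, in $J$, $h$ is positive to its left and negative to its right.

By \eqref{Gn}, $(-1)^kh\leq0$ on $I_{k+1}$. If $E_k$ is bounded, so is $\supp\nu_k$, and then $h(\infty)=0$. By monotonicity, $h<0$ to the left of the convex hull of $E_k\cap\R$ and $h>0$ to its right. The boundary values of $\arg h$ are now known a.e. They form a step function with the same jumps as the argument of the stated product. Both arguments are bounded and harmonic in $\C_+$, so they differ by a constant.
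\end{proof}

It follows that
\begin{equation}\label{hratio}
\frac{h_k^{(\rho+1)}(z)}{h_k^{(\rho)}(z)}=\mathrm{const}\cdot\prod_J\frac{z-\gamma_J^{(\rho+1)}}{z-\gamma_J^{(\rho)}} .
\end{equation}
This real rational function has no zero or pole at $0$ or $\infty$, because the closures of the gaps are compact subsets of $I_k$.

\subsection{The divisors $D_\rho$}

Let $k\in[0:p-1]$ and $x\in I_k\setminus E_k$, and let $\delta$ be as above. Since $x\ne0$, $\delta$ does not depend on $\rho$. By \eqref{ids},
\[
f_{n,k}\cdot(z-x)^\delta f_{n,k+1}=W_{n,k}\,(z-x)^\delta G_{n,k},
\]
and both factors on the left are holomorphic near $x$. By \eqref{hconv} and Hurwitz's theorem, for large $n$ the product has $\delta+1$ zeros in a small disc about $x$ if $x$ is one of the points $\gamma_J^{(\rho)}$ of Lemma \ref{green}, and $\delta$ zeros otherwise. These zeros tend to $x$. By Corollary \ref{attract}, at least $\delta$ of them belong to the first factor.

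Suppose that $x=\gamma_J^{(\rho)}$ is interior to $J$. After a further diagonal extraction from $\Lambda$, the remaining zero belongs to the same factor for all large $n$. We select $x^{(k)}$ if this is the first factor, and $x^{(k+1)}$ if it is the second. If $\gamma_J^{(\rho)}$ is an endpoint of $J$, we select the branch point over it that joins the sheets $k$ and $k+1$. The selected points form a divisor $D_\rho\in\mathcal T$. We write $D_\rho(P)$ for its multiplicity at a point $P$.

For $x\in I_k\setminus E_k$ and large $n$, the number of zeros minus the number of poles in a small disc about $x$ is thus
\begin{equation}\label{count}
\delta+D_\rho(x^{(k)})\quad\text{for }f_{n,k},\qquad\qquad-\delta+D_\rho(x^{(k+1)})\quad\text{for }f_{n,k+1}.
\end{equation}
Moreover, $f_{n,0}$ has no zeros on $I_{-1}$ and $f_{n,p}$ has none on $I_p$. In the quotient \eqref{etaf} the terms $\pm\delta$ cancel. Lemma \ref{app}.4 now gives the following.

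\begin{lemma}\label{ordinary}
Let $k\in[0:p]$ and $x\in\R\setminus(E_{k-1}\cup E_k\cup\{0\})$. Then $\eta_k^{(\rho)}$ is meromorphic at $x$, with order $D_{\rho+1}(x^{(k)})-D_\rho(x^{(k)})$.
\end{lemma}

\subsection{Proof of 1) in Theorem \ref{T2}}

\begin{proof}
We first show that the functions \eqref{etalim} are the branches of a meromorphic function $\eta^{(\rho)}$ on $\mathcal R$. This is trivial if $a^{(\rho)}=0$, so suppose that $a^{(\rho)}>0$.

Take a disc with diameter in the interior of $E_k$. Consider the function equal to $u_k^{(\rho)}$ in its upper half and to $u_{k+1}^{(\rho)}$ in its lower half. By Proposition \ref{refl}, its values lie in one half-plane, and its boundary values from the two sides agree a.e.\ on the diameter. After composition with a M\"obius map it is bounded, so Morera's theorem shows that it is holomorphic in the disc. By the maximum principle it is non-real on the diameter. The other pair of banks is handled by conjugation.

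Together with Lemma \ref{ordinary}, this shows that $\eta^{(\rho)}$ is holomorphic and zero-free on $\mathcal R\setminus X$. Here $X$ is the finite set formed by the branch points, the points over $0$ and $\infty$, and the points of $D_\rho$ and $D_{\rho+1}$. On $\mathcal R\setminus X$ the function is real only on finitely many real intervals of the sheets, and it is strictly monotone on each of them. It thus takes each real value finitely many times. By Picard's theorem, no point of $X$ is an essential singularity.

We now prove \eqref{div}, without assuming that $a^{(\rho)}>0$. By Lemma \ref{ordinary}, only the branch points and the points over $0$ and $\infty$ remain. The order of $\eta^{(\rho)}$ at such a point equals the order, at its projection, of the product of the branches that meet there.

\emph{Endpoints $\xi\neq0,\infty$ of $E_k$.} By \eqref{ids} and \eqref{etaf}, the functions
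\[
\eta_{n,k}\,\eta_{n,k+1}\,h_{n,k}/h_{n+1,k}
\]
are holomorphic and zero-free in $\Omega_k$. They and their reciprocals are tame, so their limit is holomorphic and non-zero at $\xi$. Hence $\eta_k^{(\rho)}\eta_{k+1}^{(\rho)}$ has the same order at $\xi$ as \eqref{hratio}. This is the multiplicity of the branch point in $D_{\rho+1}-D_\rho$.

For the remaining points, note that \eqref{wG} gives $\prod_{k=0}^Kf_{n,k}=\pm P_{n,K}\prod_{k=0}^{K-1}G_{n,k}$ for $K\in[0:p]$. With $\kappa=\kappa(\rho)$ and suitable real constants $c_{n,K}\neq0$, we therefore have
\begin{equation}\label{tele}
\prod_{k=0}^K\eta_{n,k}=z^{-\ind{\kappa\leq K}}\,\Pi_{n,K}\prod_{k=0}^{K-1}\frac{h_{n+1,k}}{h_{n,k}},\qquad\Pi_{n,K}:=c_{n,K}\frac{P_{n+1,K}}{P_{n,K}} .
\end{equation}
This identity shows that the sequences $\Pi_{n,K}^{\pm1}$ are tame and that $\Pi_{n,K}$ converges off $\R$ to a zero-free function $\Pi_K$. By \eqref{hratio}, the limit of the last product has order zero at $0$ and at $\infty$.

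\emph{Points over $\infty$.} Suppose that $\infty\notin E_K$. The zeros of $P_{n,K}$ and $P_{n+1,K}$ stay in a bounded set, so $\Pi_{n,K}^{\pm1}$ converge uniformly on a large circle by Lemma \ref{app}.3. Put $s=\ind{\kappa\le K}-\ind{l(\rho)\le K}$. By \eqref{dZ}, the functions $(z^{-s}\Pi_{n,K})^{\pm1}$ are holomorphic outside the circle, including at $\infty$. By the maximum principle, $z^{-s}\Pi_K$ is holomorphic and non-zero at $\infty$. Hence
\begin{equation}\label{ordinf}
\operatorname{ord}_\infty\prod_{k=0}^K\eta_k^{(\rho)}=\ind{l(\rho)\leq K}.
\end{equation}

\emph{Points over $0$.} Suppose that $0\notin E_K$. If $\mu_K(\{0\})>0$ and $n\equiv K\pmod{p+1}$, then $0$ is an isolated atom of $\nu_K$. In that case $P_{n,K}$ has exactly one zero in a small disc about $0$, and this zero tends to $0$. Here we use Corollary \ref{attract} and the remark preceding \eqref{Gn}. In all other cases $0$ lies outside the convex hull of $\supp\nu_K$, and the disc contains no zero.

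The same applies to $P_{n+1,K}$. Since $n+1\equiv\kappa\pmod{p+1}$, Lemma \ref{app}.4 gives
\[
\operatorname{ord}_0\Pi_K=\ind{\mu_K(\{0\})>0}\,\bigl(\ind{\kappa=K}-\ind{\kappa=K+1}\bigr).
\]
By \eqref{tele} and the definition of $\kappa^*$,
\begin{equation}\label{ordzero}
\operatorname{ord}_0\prod_{k=0}^K\eta_k^{(\rho)}=-\ind{\kappa^*(\rho)\leq K}.
\end{equation}

Formulas \eqref{ordinf} and \eqref{ordzero} hold trivially for $K=-1$. For a block $[K'+1:K]$, subtract the formula for $K'$ from the one for $K$. We find that, over $0$ and $\infty$, the function $\eta^{(\rho)}$ has a simple zero at $\infty^{(l(\rho))}$, a simple pole at $0^{(\kappa^*(\rho))}$, and no other zero or pole. This proves \eqref{div}. In particular $\eta^{(\rho)}\not\equiv1$, so $a^{(\rho)}>0$.
\end{proof}

\subsection{Proof of 2) and 3) in Theorem \ref{T2}}

\begin{proof}
Distinct divisors of $\mathcal T$ are not linearly equivalent. We recall the classical argument, for $g\geq1$. The conjugation $z^{(k)}\mapsto\bar z^{(k)}$ fixes the ovals pointwise. So if some non-zero holomorphic differential vanishes on $D\in\mathcal T$, there is also one that is real along the ovals. It has an even number of zeros on each oval, hence at least $2g$ in all, whereas the total is $2g-2$. Thus $D$ is non-special. By the Riemann-Roch theorem, it is the only effective divisor in its class.

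By \eqref{div}, $D_0$ determines the class of every $D_\rho$, and therefore $D_\rho$ itself. The condition $\eta^{(\rho)}(\infty^{(0)})=1$ then determines $\eta^{(\rho)}$, and with it $a^{(\rho)}$. This proves 2).

Letting $n\to\infty$ in \eqref{etau} gives
\begin{equation}\label{limrec}
\eta^{(\rho)}=1-\frac{a^{(\rho)}}{z\,\eta^{(\rho-1)}\cdots\eta^{(\rho-p)}} .
\end{equation}
This determines the Laurent coefficients at $\infty^{(0)}$ of all the $\eta^{(\rho)}$, one order at a time, from the sequence $(a^{(\rho)})$. Hence, for any $N\geq1$,
\begin{equation}\label{per}
(a^{(\rho)})\text{ has period }N\quad\Longleftrightarrow\quad(\eta^{(\rho)})\text{ has period }N .
\end{equation}

Let $N=Mp(p+1)$ and $\Xi=\sum_{l=1}^p(\infty^{(l)}-\infty^{(0)})$. Sum \eqref{div} over $N$ consecutive values of $\rho$, and add $Mp$ times the divisor $\sum_{k=0}^p(0^{(k)}-\infty^{(k)})$ of the projection. We find that $D_{\rho+N}-D_\rho+M\Xi$ is principal.

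If $M\Xi$ is principal, then $D_{\rho+N}=D_\rho$ for all $\rho$. Every limit sequence $(a^{(\rho)})$ then has period $N$, and so $a_{n+N}-a_n\to0$.

Conversely, suppose that $a_{n+N}-a_n\to0$, and take any limit sequence. By \eqref{per} and \eqref{div}, the divisor $D'=D_{\rho+N}-D_\rho$ does not depend on $\rho$. Since $D_0+jD'=D_{jN}$ is effective for every $j\in\mathbb Z$, we have $D'=0$. So $M\Xi$ is principal.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}
Now $g=0$ and all the $D_\rho$ are zero. By \eqref{div}, $\eta^{(\rho)}$ is the conformal map with zero $\infty^{(l)}$, pole $0^{(\kappa^*)}$, and value $1$ at $\infty^{(0)}$. It does not depend on $\Lambda$, so the limits exist along the whole residue class. The function $1/\eta^{(\rho)}-1$ has a simple pole at $\infty^{(l)}$ and no other, and it equals $a^{(\rho)}z^{-1}+O(z^{-2})$ at $\infty^{(0)}$. It is therefore $a^{(\rho)}\varphi^{(l)}$. Evaluating at $0^{(\kappa^*)}$ gives the formula for $a^{(\rho)}$.

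Let $x\neq0$ be a real point outside $\supp\mu_{k-1}\cup\supp\mu_k$. By Section 4.2, $f_{n,k}$ is holomorphic and zero-free in a fixed disc about $x$ for large $n$. So $\eta_{n,k}$ converges uniformly near $x$ by Lemma \ref{app}.3. If $\kappa(\rho)\neq0$ and $0\notin\supp\mu_0$, the same holds at $x=0$ for $\eta_{n,0}=P_{n+1,0}/P_{n,0}$. This proves Theorem \ref{T1}.

By \eqref{per}, $N$ is a period of $(a^{(\rho)})$ exactly when it is a period of both $(\infty^{(l(\rho))})_\rho$ and $(0^{(\kappa^*(\rho))})_\rho$. In the first sequence, each point occupies a set of consecutive residues modulo $p$. Such a set, if proper, is invariant under no non-trivial shift. The least period is therefore $1$ if $[1:p]$ is a single block at $\infty$, and $p$ otherwise. By (N3), the map $\kappa\mapsto\kappa^*$ permutes the blocks at $0$. The same reasoning then shows that the second sequence has least period $p_0$. Since $p_0$ and $p_\infty$ are coprime, the least common period is $p_0p_\infty$.

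If this period is $1$, then \eqref{limrec} reads $z=a/(\eta^p(1-\eta))$, and $\eta$ is a global coordinate on $\mathcal R$. The only finite non-zero critical value of this rational function is $a(p+1)^{p+1}/p^p$. It must equal $b$, the projection of a branch point.
\end{proof}

\section{Appendix}

The class $\mathcal P$ and tame sequences are defined in Section 3.1.

\begin{lemma}\label{app}
In 1) and 2), $z$ ranges over a bounded subset of $\C\setminus\R$, and $c$ depends only on that set.
\begin{itemize}
\item[1)] If $v\in\mathcal P$, then $|v(z)|\leq c\,|v(\ii)|/|\im z|$.
\item[2)] If $v\in\mathcal P$ is holomorphic and zero-free in $\Omega_k$, then
\[
|v(\tau)/v(z)|\leq c\,(|\tau|+|\tau|^{-1})/|\im z|,\qquad\tau\in I_k.
\]
\item[3)] Let $U$ be an open disc centered at $x\in\R$. A tame sequence of functions that are holomorphic in $U$ and converge pointwise in $U\setminus\R$ converges locally uniformly in $U$.
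\item[4)] Let $v_n$ be meromorphic in $U$, let $(v_n)$ and $(1/v_n)$ be tame, and let $v_n\to v$ in $U\setminus\R$. Suppose that the zeros and poles of $v_n$ in $U$ are bounded in number and tend to $x$, and that the number of zeros minus the number of poles is $s$. Then $v$ extends meromorphically to $U$, with order $s$ at $x$ and no other zero or pole.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\im v\geq0$ in $\C_+$. Then 1) follows from the Nevanlinna representation
\[
v(z)=\operatorname{Re}v(\ii)+\int_{\R\cup\{\infty\}}\Bigl(z+\frac{1+z^2}{t-z}\Bigr)d\varrho(t),
\]
in which $\varrho$ is a positive measure of mass $\im v(\ii)$.

For 2), normalize instead by $v((-1)^k)=1$. The function $\zeta\mapsto\log v((-1)^ke^\zeta)$ maps the strip $|\im\zeta|<\pi$ into itself, fixes $0$, and is real on $\R$. The Schwarz-Pick lemma gives $|\log v(\tau)|\leq|\log|\tau||$ on $I_k$, and it bounds $|\log|v(\ii)||$ by an absolute constant. Now apply 1) to $1/v$.

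For 3), take a circle in $U$ with real diameter $[\alpha,\alpha']$. On it, $|(z-\alpha)(\alpha'-z)|=(\alpha'-\alpha)|\im z|$. The functions $((z-\alpha)(\alpha'-z))^rv_n(z)$ are thus uniformly bounded on the circle, and hence inside it. Vitali's theorem applies.

For 4), the zeros and poles of $v_n$ in $U$ are real. Let $R_n$ be the quotient of monic polynomials with these zeros and poles. The sequences $R_n^{\pm1}$ are tame, and $R_n\to(z-x)^s$ off $\R$. Apply 3) to $v_n/R_n$ and to $R_n/v_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apt} A.I. Aptekarev, Strong asymptotics of multiply orthogonal polynomials for Nikishin systems, Sb. Math. 190 (1999), 631--669.

\bibitem{AKS} A.I. Aptekarev, V.A. Kalyagin, and E.B. Saff, Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials, Constr. Approx. 30 (2009), 175--223.

\bibitem{ALR} A.I. Aptekarev, G. L\'opez Lagomasino, and I.A. Rocha, Ratio asymptotics of Hermite-Pad\'e polynomials for Nikishin systems, Sb. Math. 196 (2005), 1089--1107.

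\bibitem{BP} S.V. Breimesser and D.B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000), 385--403.

\bibitem{BusLop} J. Bustamante and G. L\'opez Lagomasino, Hermite-Pad\'e approximation for Nikishin systems of analytic functions, Russian Acad. Sci. Sb. Math. 77 (1994), 367--384.

\bibitem{Craig} W. Craig, The trace formula for Schr\"odinger operators on the line, Comm. Math. Phys. 126 (1989), 379--407.

\bibitem{DKS} D. Damanik, R. Killip, and B. Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, Ann. of Math. 171 (2010), 1931--2010.

\bibitem{DelLop} S. Delvaux and A. L\'opez, High order three-term recursions, Riemann-Hilbert minors and Nikishin systems on star-like sets, Constr. Approx. 37 (2013), 383--453.

\bibitem{Den} S.A. Denisov, On Rakhmanov's theorem for Jacobi matrices, Proc. Amer. Math. Soc. 132 (2004), 847--852.

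\bibitem{FidLop} U. Fidalgo Prieto and G. L\'opez Lagomasino, Nikishin systems are perfect. The case of unbounded and touching supports, J. Approx. Theory 163 (2011), 779--811.

\bibitem{GonLop} A.A. Gonchar and G. L\'opez Lagomasino, On Markov's theorem for multipoint Pad\'e approximants, Math. USSR Sb. 34 (1978), 449--459.

\bibitem{GRS} A.A. Gonchar, E.A. Rakhmanov, and V.N. Sorokin, Hermite-Pad\'e approximants for systems of Markov-type functions, Sb. Math. 188 (1997), 671--696.

\bibitem{LLline} A. L\'opez Garc\'ia and G. L\'opez Lagomasino, Ratio asymptotic of Hermite-Pad\'e orthogonal polynomials for Nikishin systems. II, Adv. Math. 218 (2008), 1081--1106.

\bibitem{LL1} A. L\'opez-Garc\'ia and G. L\'opez Lagomasino, Nikishin systems on star-like sets: Ratio asymptotics of the associated multiple orthogonal polynomials, J. Approx. Theory 225 (2018), 1--40.

\bibitem{LL2} A. L\'opez-Garc\'ia and G. L\'opez Lagomasino, Nikishin systems on star-like sets: Ratio asymptotics of the associated multiple orthogonal polynomials, II, arXiv:1907.03002.

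\bibitem{LLrel} A. L\'opez-Garc\'ia and G. L\'opez Lagomasino, Relative asymptotics of multiple orthogonal polynomials for Nikishin systems of two measures, arXiv:2407.16738.

\bibitem{LopMin} A. L\'opez-Garc\'ia and E. Mi\~na-D\'iaz, Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials, Sb. Math. 209 (2018), 1051--1088.

\bibitem{LouVan} A. Loureiro and W. Van Assche, Ratio and limiting zero distribution asymptotics for symmetric multiple orthogonal polynomials, arXiv:2609.02801.

\bibitem{vMM} P. van Moerbeke and D. Mumford, The spectrum of difference operators and algebraic curves, Acta Math. 143 (1979), 93--154.

\bibitem{Nik} E.M. Nikishin, On simultaneous Pad\'e approximants, Math. USSR Sb. 41 (1982), 409--425.

\bibitem{Rak} E.A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials. II, Math. USSR Sb. 46 (1983), 105--117.

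\bibitem{Rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.

\end{thebibliography}

\end{document}
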